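# Reflection amplitudes from the thermodynamic Bethe ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaling function defined by the thermodynamic Bethe ansatz equations of any simply laced affine Toda field theory obeys the quantization condition conjectured from the Liouville and Toda reflection amplitudes. No input from conformal field theory is used. We obtain the constant of integration of the large density approximation, all logarithmic corrections and the bulk term. Up to logarithms, the remainder is $O(r^{4h/\max(B,2-B)})$, where $r$ is the scaling parameter, $h$ the Coxeter number and $B$ the effective coupling. The pseudo-energies are constructed to the same accuracy, uniformly in the rapidity. For all dual pairs of algebras, simply laced or not, we show that the equations have exactly one solution for every $r>0$.

## 1 Introduction

The ground state energy of an integrable field theory on a circle can be approached from two sides. The thermodynamic Bethe ansatz (TBA) [1, 2] expresses it through the scattering matrix, whereas its ultraviolet behaviour should be governed by conformal field theory. One would like to derive the second description from the first.

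For affine Toda field theories (ATFT) the conformal limit is approached logarithmically. The leading correction was extracted from the TBA in [3, 4, 5] by truncating a differential equation of infinite order, which leaves a constant $\delta$ undetermined. Fring and Korff [6] extended this to all ATFT and estimated $\delta$ by matching a large density to a small density approximation. Much more is predicted by the quantization condition for the zero modes, proposed in [7] for the Sinh-Gordon model, in [8] for simply laced algebras and in [9] for the remaining ones. It yields every logarithmic term. However, it rests on a semi-classical picture and imports the reflection amplitudes and the mass-coupling relation. Its agreement with the TBA has been tested numerically and in formal expansions [7–11], and to our knowledge it has not been proved for any of these models. The authors of [9] also observed that, once the bulk term is added, the agreement extends to $r$ of order one, and they left this unexplained.

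A tool for the problem is the correspondence between ordinary differential equations and integrable models [12]. Al. Zamolodchikov related the massless Sinh-Gordon TBA to a Schrödinger equation with two exponential walls, in which the Liouville reflection amplitude appears [13, 14]. A massive version is given in [15]. Peng and Shu [16] treated the massless $A_n$ equations at the self-dual coupling, taking for granted the analyticity needed to pass to integral equations. The algebraic framework for simply laced algebras is due to [17, 18]. For the Lee-Yang model, Bajnok [19] recently combined such methods with a superposition of kink and antikink, a device we also use.

Here we prove the quantization condition for all simply laced algebras and all couplings, and we bound the remainder by a power of $r$ larger than $2h$. This takes three further ingredients. The first is an error estimate for approximate solutions of the TBA which loses only a power of $\ln r$. The second is a proof that the relevant spectral determinants have no zeros in the physical strip. The third is the evaluation of their connection coefficients in all fundamental representations.

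Section 2 treats existence, uniqueness and the error estimate for a general class of kernels. In section 3 we specialize to ATFT, state and prove the main result, and work out two examples. Section 4 contains our conclusions.

## 2 Exact and approximate solutions

### 2.1 The TBA

For $n$ species with masses $m_i>0$, the TBA-equations and the scaling function are

$$\varepsilon_i=rm_i\cosh\theta-\sum_j\varphi_{ij}*L_j,\qquad L_i=\ln(1+e^{-\varepsilon_i}),\tag{1}$$

$$c(r)=\frac{3r}{\pi^2}\sum_i m_i\int_{-\infty}^{\infty}L_i(\theta)\cosh\theta\,d\theta .\tag{2}$$

The convolution includes a factor $1/2\pi$. By a solution we mean a real one for which $\varepsilon_i-rm_i\cosh\theta$ is bounded. This is automatic if the $L_i$ are bounded or integrable.

We assume that $\varphi$ is a real symmetric matrix of even Schwartz functions, and that for some $a>0$

$$A(t):=1-\frac1{2\pi}\int\varphi(\theta)e^{it\theta}d\theta\ \ge\ \frac{a\,t^2}{1+t^2}.\tag{3}$$

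We write $\langle f,g\rangle=\sum_i\int f_ig_i\,d\theta$.

### 2.2 Existence

We use a convex functional in the manner of Yang and Yang [1]. Let $U(x)=\int_0^x\ln(1-e^{-s})ds$. For non-negative square integrable $L_i$ set

$$\mathcal F[L]=\tfrac12\langle L,L-\varphi*L\rangle+\sum_i\int\big(rm_iL_i\cosh\theta+U(L_i)\big)d\theta .$$

The function $U$ is convex and $U(x)\ge-C\sqrt x$. Hence $\frac12rm_iL_i\cosh\theta+U(L_i)$ has an integrable lower bound independent of $L$. On a sublevel set of $\mathcal F$ the $L^1$-norms of the $L_i$ are therefore bounded, and so are their Fourier transforms. The high frequencies are controlled by (3), so the sublevel set is bounded in $L^2$. Since $\mathcal F$ is convex and, by Fatou's lemma, lower semicontinuous, it has a minimizer $L^*$.

Put $\varepsilon=rm\cosh\theta-\varphi*L^*$. Varying along line segments shows that $L^*$ also minimizes $\sum_i\int(\frac12L_i^2+U(L_i)+\varepsilon_iL_i)d\theta$. Pointwise minimization gives $L_i^*=\ln(1+e^{-\varepsilon_i})$. Thus *(1) has a solution for every $r>0$.*

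### 2.3 Uniqueness and an error estimate

Let $\hat\varepsilon$ be a real trial function with $\hat\varepsilon-rm\cosh\theta$ bounded. Put $\hat L_i=\ln(1+e^{-\hat\varepsilon_i})$ and

$$R=\hat\varepsilon-rm\cosh\theta+\varphi*\hat L,\qquad \tau=\|R\|_2+\|R\|_\infty .\tag{4}$$

*Suppose that $\hat\varepsilon_i\ge-C_1$ for $|\theta|\ge X\ge1$. If $X^2\tau$ is sufficiently small, every solution of (1) satisfies*

$$\|\varepsilon-\hat\varepsilon\|_\infty\le CX^2\tau,\qquad L_i=\hat L_i\,\big(1+O(X^2\tau)\big).\tag{5}$$

*The constants depend only on $\varphi$ and $C_1$.* For $R=0$ this gives uniqueness.

To prove (5), let $y=L-\hat L$ and use $\varepsilon_i=-L_i-U'(L_i)$. Subtracting (1) and (4) and pairing with $y$ yields

$$\langle y,y-\varphi*y\rangle+\langle y,U'(L)-U'(\hat L)\rangle=\langle y,R\rangle .\tag{6}$$

Let $w(x)=\min(x^2,|x|)$. The integrand of the second term is non-negative. For $|\theta|\ge X$, where $\hat L_i$ is bounded, it is at least a constant times $w(y_i)$. By (3) and Plancherel's theorem,

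$$\|y(\cdot+2X)-y\|_2^2\le CX^2\langle y,y-\varphi*y\rangle .$$

The shift by $2X$ moves $[-X,X]$ into the region $\theta\ge X$, and $w(x+x')\le4w(x)+4w(x')$. Consequently $W=\sum_i\int w(y_i)d\theta$ obeys

$$W\le CX^2\langle y,R\rangle\le CX^2\tau\,(W+\sqrt W).$$

It follows that $\sqrt W\le CX^2\tau$. Now $\varepsilon-\hat\varepsilon=-\varphi*y-R$ is bounded by $C(W+\sqrt W)+\tau$, which is the first part of (5). The second part follows from $|d\ln L_i/d\varepsilon_i|\le1$.

## 3 Affine Toda field theory

### 3.1 The TBA-kernel and the quantization condition

We use the Lie algebraic data of [6]. These are the Cartan matrix $K=2-I$, the minimal positive integers $t_i$ with $I_{ij}t_j=I_{ji}t_i$, the Coxeter numbers $h,H$ of the dual pair, and $\vartheta_h=(2-B)/2h$, $\vartheta_H=B/2H$ with $0<B<2$. The universal scattering matrix [20] gives

$$\begin{aligned}A_{ij}(t)&=4\sinh(\pi\vartheta_ht)\sinh(\pi t_j\vartheta_Ht)\,([K]^{-1})_{ij},\\ [K]_{ij}&=2\cosh\big(\pi(\vartheta_h+t_i\vartheta_H)t\big)\delta_{ij}-\frac{\sinh(\pi I_{ij}\vartheta_Ht)}{\sinh(\pi\vartheta_Ht)} .\end{aligned}\tag{7}$$

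Since $I_{ij}\le t_i$, we have $[K]_{ij}\ge\cosh(\pi(\vartheta_h+t_i\vartheta_H)t)K_{ij}$. For $t\neq0$ the matrix $A^{-1}$ is symmetric with non-positive off-diagonal entries, and it maps the positive vector $K^{-1}(1,\dots,1)^T$ to a positive vector. It is therefore positive definite. Moreover $A/t^2$ has an invertible limit at $t=0$, and $1-A$ decays exponentially together with its derivatives. So (3) holds, and *the TBA-equations of all these theories have a unique solution for every $r>0$.*

From now on the algebra $\mathfrak g$ is simply laced. Then

$$1-A(t)=\big(2\cosh (dt)-I\big)\big(2\cosh(\pi t/h)-I\big)^{-1},\qquad d=\pi(1-B)/h .\tag{8}$$

The roots have $\alpha^2=2$. We denote the fundamental weights by $\lambda_i$, the Weyl vector by $\rho$ and the Kac labels by $n_j$. The masses form the Perron-Frobenius vector of $I$, which we normalize by $\sum m_i^2=2h$. Put

$$\xi_+=1-\frac B2,\qquad \xi_-=\frac B2,\qquad \omega=\frac h{\max(\xi_+,\xi_-)},\qquad \bar k=\prod_jn_j^{n_j/2h},$$

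and, with $\gamma_E$ Euler's constant,

$$\delta=\ln\frac{2\pi h\,\Gamma(1/h)}{\bar k\,\xi_+^{\xi_+}\xi_-^{\xi_-}\,\Gamma(\xi_+/h)\Gamma(\xi_-/h)}-\gamma_E,\qquad \ell=\delta-\ln\frac r2,\tag{9}$$

$$\Xi(x)=\frac{\gamma_Ex}h+\sum_\pm\operatorname{Im}\ln\Gamma\Big(1+\frac{i\xi_\pm x}h\Big)=\frac{\zeta(3)(\xi_+^3+\xi_-^3)}{3h^3}x^3+O(x^5).\tag{10}$$

In these variables the quantization condition of [7, 8] reads

$$\ell P+\sum_{\alpha>0}\alpha\,\Xi(\alpha\cdot P)=\pi\rho .\tag{11}$$

For large $\ell$ the implicit function theorem gives a unique small solution $P=\pi\rho/\ell+O(\ell^{-4})$, which is analytic in $1/\ell$.

**Theorem.** *For every simply laced $\mathfrak g$ and every fixed $0<B<2$, the scaling function defined by (1), (2) and (8) satisfies, as $r\to0$,*

$$c(r)=n-\frac{3B(2-B)}{h^2}P^2+\frac{3\sin(\pi/h)\;r^2}{2\pi\sin(\pi\xi_+/h)\sin(\pi\xi_-/h)}+O\big(r^{2\omega}|\ln r|^N\big).\tag{12}$$

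Here and below $N$ depends only on $\mathfrak g$ and may increase from line to line. Sections 3.2–3.6 construct one edge of the solution from a linear differential equation. Section 3.7 joins two such edges and applies (5).

### 3.2 The cyclic element

Let $e_j,f_j$, $0\le j\le n$, be Chevalley generators for the simple roots and for the lowest root $\alpha_0$. We identify the Cartan subalgebra $\mathfrak h$ with its dual, so that $[e_j,f_j]=\alpha_j$ and $(e_j,f_j)=1$. In an orthonormal weight basis of the fundamental representation $V_i$, these generators can be taken real with $e_j^\dagger=f_j$. Set

$$E=\sum_{j=1}^n\sqrt{n_j}\,e_j,\qquad\Lambda_\sigma=E+\sigma e_0\quad(\sigma=\pm1),\qquad\Omega=e^{i\pi\rho/h}.\tag{13}$$

Then $\Lambda_\sigma$ is normal and $\Omega^{\pm1}\Lambda_{-\sigma}\Omega^{\mp1}=e^{\pm i\pi/h}\Lambda_\sigma$.

We need two classical facts. The centralizer of $\Lambda_\sigma$ is a Cartan subalgebra on which $\Omega^2$ acts as a Coxeter element [21]. The root hyperplanes cut the Coxeter plane into sectors of angle $\pi/h$, whose boundary rays belong alternately to the two colours of the Dynkin diagram [22].

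The Hermitian part of $e^{i\phi}\Lambda_\sigma$ runs around this plane, and the symmetry $\phi\to-\phi$ places the rays at $\phi\in\pi\mathbb Z/h$. So this Hermitian part is regular for $0<|\phi|<\pi/h$. For a suitable bicolouring $\sigma_j=\pm1$, it is conjugate at $\phi=0$ to a dominant element $H_\sigma$ with $\alpha_j\cdot H_\sigma>0$ exactly when $\sigma_j=\sigma$. For $A_1$ both statements are immediate.

The following consequences are essentially contained in [18]. On $V_i$, the eigenvalue of $\Lambda_{\sigma_i}$ with largest real part is simple and equals $\kappa_i=\lambda_i\cdot H_{\sigma_i}>0$. Let $v_i$ be a real unit eigenvector. By regularity it remains dominant under rotations by angles smaller than $\pi/h$. Hence

$$\|e^{wk(\Lambda_{\sigma_i}-\kappa_i)}\|\le1\qquad\text{for } w\ge0,\ |\arg k|\le\pi/h .\tag{14}$$

The vectors $v_i^\pm=\Omega^{\mp1}v_i$ are complex conjugate orthonormal eigenvectors of $\Lambda_{-\sigma_i}$, with eigenvalues $\kappa_ie^{\pm i\pi/h}$. They span the top eigenspace of its Hermitian part, which corresponds to the weights $\lambda_i$ and $\lambda_i-\alpha_i$. From $\alpha_i\cdot H_{-\sigma_i}=0$ and $H_+^2+H_-^2=h$ we find

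$$2\cos(\pi/h)\,\kappa_i=\sum_jI_{ij}\kappa_j,\qquad m_i=2\sin(\pi/h)\,\kappa_i .\tag{15}$$

Write $j\sim i$ if $I_{ij}=1$. The irreducible module $U_i$ of highest weight $2\lambda_i-\alpha_i$ is the top component of both $\bigwedge^2V_i$ and $\bigotimes_{j\sim i}V_j$. In these two spaces the top eigenvalue of the Hermitian part of $\Lambda_{-\sigma_i}$ is simple, with eigenvectors $v_i^+\wedge v_i^-$ and $\bigotimes v_j$. Up to a phase, these are therefore the same unit vector of $U_i$. For any element $g$ of the simply connected group, it follows that

$$\det\big[(v_i^a)^\dagger g\,v_i^b\big]_{a,b=\pm}=\prod_{j\sim i}v_j^\dagger g\,v_j .\tag{16}$$

This is the Fomin-Zelevinsky identity for generalized minors [23].

Finally, let $Z$ be a linear combination of $f_0,\dots,f_n$. Since the exponent $h-1$ has multiplicity one, $Z$ is a multiple of $\Lambda_{\sigma_i}^\dagger$ modulo $[\Lambda_{\sigma_i},\mathfrak g]$. As $(\Lambda_\sigma,\Lambda_\sigma^\dagger)=h$, we get

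$$v_i^\dagger Zv_i=\kappa_i\,(Z,\Lambda_{\sigma_i})/h .\tag{17}$$

### 3.3 The absence of zeros

Consider in $V_i$ the equation

$$\chi'(w)=\big(k\Lambda_{\sigma_i}+u(w)\big)\chi(w),\qquad|\arg k|\le\pi/h,\quad k\ne0,\tag{18}$$

where $u$ takes values in $\mathfrak h$, with $u\in L^2$ and $u'\in L^1$. We denote transport matrices by $g$ throughout.

The element $Y=\sum_{j\ge1}(\lambda_j\cdot u)f_j/\sqrt{n_j}$ is nilpotent and satisfies $[\Lambda_{\sigma_i},Y]=u$. The gauge transformation $\chi\to e^{Y/k}\chi$ therefore replaces $u$ by a finite sum

$$Z=k^{-1}\big(Y'+\tfrac12[Y,u]\big)+O(k^{-2}).\tag{19}$$

Each of its terms is at least quadratic in $u$ or linear in $u'$, so $Z$ is integrable. By (14), the Dyson series in $Z$ for the transport multiplied by $e^{-k\kappa_i(w_+-w_-)}$ is dominated by $\exp\|Z\|_1$. After multiplication by $v_i^\dagger$ on the left it has a limit as $w_+\to\infty$. After multiplication by $v_i$ on the right it has a limit as $w_-\to-\infty$. The same holds on a half-line, and an integrable matrix may be added to $u$.

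In particular,

$$a_i(k)=\lim_{w_\pm\to\pm\infty}e^{-k\kappa_i(w_+-w_-)}\,v_i^\dagger g(w_+,w_-)v_i$$

is holomorphic in the open sector and continuous up to the boundary rays. It depends continuously on $Z\in L^1$. By (17) and $([Y,u],\Lambda_{\sigma_i})=u^2$,

$$a_i(k)=1+\frac{\kappa_i}{2hk}\int u^2\,dw+O(k^{-2})\tag{20}$$

uniformly in the sector.

*If $u$ is real, then no $a_i$ has a zero in the closed sector.*

To see this, apply (16) to the real transport matrix of $k\Lambda_{-\sigma_i}+u$ with $k>0$. The two diagonal entries of the determinant are complex conjugates, and so are the two off-diagonal ones. Using (15), we obtain

$$|a_i(ke^{\pm i\pi/h})|^2\ge\prod_{j\sim i}a_j(k).\tag{21}$$

Suppose no $a_j$ vanishes in the open sector. On the positive axis the $a_j$ are real and tend to 1, so they are positive there. Then (21) excludes zeros on the boundary rays as well.

Let $u$ first have compact support, and replace it by $su$ with $0\le s\le1$. The $a_i$ are then entire, and $a_i(0)=v_i^\dagger\exp(s\int u)v_i>0$. They tend to 1 at infinity in the sector, uniformly in $s$. The set of $s$ for which none of them vanishes in the closed sector is therefore open, and it contains $s=0$. It is closed by Hurwitz's theorem and (21), so it contains $s=1$.

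For general $u$, we multiply by a smooth cutoff on a scale tending to infinity. The corresponding $Z$ converge in $L^1$, and Hurwitz's theorem and (21) apply once more.

### 3.4 The Q-system

For $p\in\mathfrak h$ and $|\operatorname{Im}s_\pm|\le\pi\xi_\pm/h$, consider in $V_i$

$$\psi'(y)=\big(p+E+\sigma_i(q_+^h+q_-^h)e_0\big)\psi(y),\qquad q_\pm(y)=e^{(s_\pm\pm y)/\xi_\pm}.\tag{22}$$

For $A_1$ this is the equation of [13]. With $q_\pm$ evaluated at $y_\pm$, define

$$Q_i=\lim_{y_\pm\to\pm\infty}e^{-\kappa_i(\xi_+q_++\xi_-q_-)}\;v_i^\dagger\,q_+^{\rho}\,g(y_+,y_-)\,q_-^{-\rho}\,v_i .\tag{23}$$

On the right half-line, $q_+^\rho\psi$ satisfies (18) up to an integrable term, with

$$w=\xi_+e^{y/\xi_+},\qquad k=e^{s_+/\xi_+},\qquad u=(\xi_+p+\rho)/w .$$

The left half-line is analogous. Thus the limit exists and is the product of a row solution fixed at $+\infty$ with a column solution fixed at $-\infty$. It is entire in $p$, and holomorphic in $s_\pm$ with continuous boundary values. By translation invariance in $y$ it depends on $s_\pm$ only through $\theta=s_++s_-$, which ranges over the strip $|\operatorname{Im}\theta|\le\pi/h$. All complex rapidities below lie in this strip.

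Start from real $s_\pm$ and shift each of them to either boundary of its strip. In all four cases (22) turns into the same equation, with $\sigma_i$ replaced by $-\sigma_i$. In (23) the vectors $v_i$ turn into $v_i^\pm$. Hence (15) and (16) give

$$Q_i(\theta+i\pi/h)\,Q_i(\theta-i\pi/h)-Q_i(\theta+id)\,Q_i(\theta-id)=\prod_{j\sim i}Q_j(\theta).\tag{24}$$

Next choose $s_\pm=\xi_\pm\theta$, and put $k=e^\theta$ and $q=(e^{hy/\xi_+}+e^{-hy/\xi_-})^{1/h}$. Then $(kq)^\rho\psi$ satisfies (18) on the whole line, with $dw=q\,dy$ and $u=(p+\rho q'/q)/q$. Comparing normalizations, we find

$$Q_i(\theta)=e^{-C_0\kappa_ie^\theta}a_i(e^\theta),\qquad C_0=\int\big(e^{y/\xi_+}+e^{-y/\xi_-}-q\big)dy .\tag{25}$$

In the variable $e^{hy/(\xi_+\xi_-)}$, all integrals we need are Beta integrals:

$$C_0=\frac{\Gamma(1-\xi_+/h)\Gamma(1-\xi_-/h)}{\Gamma(1-1/h)},\qquad\int\frac{dy}q=\frac{2\pi\xi_+\xi_-}{hM},\qquad\int\frac{q'^2}{q^3}dy=\frac{2\pi}{(h+1)M}.$$

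Here

$$M=\frac{2\pi\Gamma(1/h)}{\Gamma(\xi_+/h)\Gamma(\xi_-/h)}=\frac{2\sin(\pi\xi_+/h)\sin(\pi\xi_-/h)}{\sin(\pi/h)}\,C_0 .\tag{26}$$

The cross term in $\int u^2dw$ is a total derivative and vanishes. With $\rho^2=nh(h+1)/12$, formula (20) gives, for $\operatorname{Re}\theta\to+\infty$,

$$\ln Q_i(\theta)=-C_0\kappa_ie^\theta+\frac{\pi\kappa_i}{12M}\Big(n+\frac{12\xi_+\xi_-}{h^2}p^2\Big)e^{-\theta}+O(e^{-2\theta}).\tag{27}$$

### 3.5 The reflection amplitudes

For $\operatorname{Re}\theta\to-\infty$ the two walls in (22) separate. We therefore study a single wall,

$$\psi'(z)=\Big(p+\sum_{j=0}^nx_je_j\Big)\psi(z),\qquad x_0=\sigma_ie^z,\qquad x_j=\sqrt{n_j}\quad(j\ge1).\tag{28}$$

Its row solution fixed at infinity is

$$\Phi_i(z)=\lim_{z'\to\infty}\exp(-h\kappa_ie^{z'/h})\,v_i^\dagger e^{z'\rho/h}g(z',z).$$

Let $\lambda$ lie in the Weyl orbit of $\lambda_i$, with real unit weight vector $|\lambda\rangle$. For generic $p$ there is a unique Frobenius solution $\Psi_\lambda=e^{z\lambda\cdot p}(|\lambda\rangle+\dots)$, where the dots denote a series of monomials in the $x_je_j$ applied to $|\lambda\rangle$.

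*The connection coefficient $C_\lambda(p)=\Phi_i\Psi_\lambda$ is a non-zero real constant times*

$$G_\lambda(p)=\bar k^{-h\lambda\cdot p}\prod_{j=1}^nn_j^{-\lambda\cdot\lambda_j/2}\prod_{\alpha:\ \lambda\cdot\alpha>0}\Gamma\big(\alpha\cdot p+[\alpha>0]\big)^{\lambda\cdot\alpha}.\tag{29}$$

Here $[\alpha>0]$ is 1 for positive roots and 0 for negative roots. For $A_n$, such formulae follow from Barnes integrals, see e.g. [24]. We give a uniform argument, in four steps, that $F_\lambda=C_\lambda/G_\lambda$ is constant. We abbreviate $F_i=F_{\lambda_i}$.

*Periodicity.* Put $b_j=\alpha_j\cdot p-\delta_{j0}$. The maps $s_jp=p-b_j\alpha_j$ generate the affine Weyl group. A direct $sl_2$ computation shows that the gauge transformation $g_j=\exp(b_jf_j/x_j)$ changes $p$ into $s_jp$ in (28). Since $e^{z\rho/h}g_je^{-z\rho/h}\to1$ as $z\to\infty$, we have $\Phi_i(s_jp)=\Phi_i(p)g_j^{-1}$.

Let $m=\lambda\cdot\alpha_j\ge0$ and $\lambda'=\lambda-m\alpha_j$. Comparison of exponents shows that $g_j\Psi_\lambda(p)$ is a multiple of $\Psi_{\lambda'}(s_jp)$. Grade its terms by the affine root lattice. Because $e_j|\lambda\rangle=0$, the leading term of $\Psi_{\lambda'}$ can only arise from $(b_jf_j/x_j)^m|\lambda\rangle/m!$. Thus

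$$C_\lambda(p)=\pm\big(b_j/\sqrt{n_j}\big)^m\,C_{\lambda'}(s_jp).\tag{30}$$

The function $G_\lambda$ obeys the same relation. Indeed, reflecting the root $\alpha$ along with $\lambda$ and $p$ preserves the argument of its Gamma function, except for $\alpha=\alpha_j$. In that case the argument drops from $b_j+1$ to $b_j$. The prefactors contribute $n_j^{-m/2}$ for $j\ge1$, and they cancel for $j=0$ because $\lambda'\cdot s_0p=\lambda\cdot p-m$. Hence $F_\lambda(p)=\pm F_{\lambda'}(s_jp)$. It therefore suffices to treat $F_i$, and $F_i^2$ is periodic under the root lattice.

*Poles.* Work near a point $p$ which lies on at most one of the hyperplanes $\alpha\cdot p\in\mathbb Z$, $\alpha>0$. Remove the terms $e^{mz}e_\beta$ from (28), in order of increasing degree $mh+\rho\cdot\beta>0$, by gauge transformations

$$\exp\Big(\text{const}\cdot\frac{e^{mz}e_\beta}{m-\beta\cdot p}\Big).$$

Here $e_\beta$ is a root vector, or an element of $\mathfrak h$ if $\beta=0$. At most one denominator can vanish, and we postpone that transformation to the end. All the others are holomorphic in $p$.

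The postponed transformation acts directly on $|\lambda_i\rangle$. It does so trivially if $\beta>0$. If $\beta=-\alpha$, then $m\ge1$ and it produces a pole of order at most $\lambda_i\cdot\alpha$ at $\alpha\cdot p=-m$. The recursion for the Frobenius coefficients is regular at high order, so the same bound holds for the sum $\Psi_{\lambda_i}$. These poles are cancelled by the zeros of $1/G_{\lambda_i}$. The remaining points have codimension two, so $F_i$ is entire.

*Growth.* At fixed $z$, the norm $\|Z\|_1$ of (19) grows polynomially in $p$. Hence $\Phi_i$ has finite order in $p$. Suppose that $(\lambda_i-\mu)\cdot p$ stays a fixed small distance away from $\mathbb Z$ for all weights $\mu\ne\lambda_i$ of $V_i$. Then the triangular matrices in the Frobenius recursion have uniformly bounded inverses. This gives $|\Psi_{\lambda_i}|\le Ce^{C|p|}$ at a fixed, sufficiently negative $z$.

If the distance is chosen small enough, every $p$ is the centre of a circle $\{p+\zeta\rho\}$, with $|\zeta|$ fixed in $[1,2]$, on which this condition holds. By the maximum principle $F_i$ has finite order.

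*Zeros.* At $p=-\rho/h$ we have $u=0$, and letting $z\to-\infty$ gives $C_\lambda=v_i^\dagger|\lambda\rangle$. The vector $v_i$ lies in the group orbit of the highest weight line. By the Bruhat decomposition one of these components is non-zero, so $F_i\not\equiv0$.

The rows $\Phi_i(z\pm i\pi)$ belong to (28) with $\sigma_i$ reversed. By the argument for (16), their wedge product is proportional on $U_i$ to $\bigotimes_{j\sim i}\Phi_j$. For the reversed sign, both $\Psi_{\lambda_i}\wedge\Psi_{\lambda_i-\alpha_i}$ and $\bigotimes_{j\sim i}\Psi_{\lambda_j}$ are the highest weight Frobenius solution in $U_i$. Pairing rows with columns gives

$$\sin(\pi\alpha_i\cdot p)\,C_{\lambda_i}C_{\lambda_i-\alpha_i}=\text{const}\prod_{j\sim i}C_{\lambda_j}.\tag{31}$$

By Euler's reflection formula the $G_\lambda$ satisfy a relation of the same form. Therefore $F_i(p)F_i(s_ip)=\text{const}\prod_{j\sim i}F_j(p)$. Let $\Pi_i$ be the product of $F_i(wp)$ over the finite Weyl group. Then $\prod_j\Pi_j^{K_{ij}}$ is a non-zero constant for each $i$. Since $K$ is invertible, each $\Pi_i$ is a non-zero constant, and $F_i$ has no zeros.

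It follows that $F_i$ is the exponential of a polynomial. Periodicity makes this polynomial affine, with a linear part that is imaginary for real $p$. But $F_i$ is real for real $p$, so it is constant. This proves (29).

For $j\ge1$ the transformations $g_j$ also apply to (22). They show that *$Q_i$ is Weyl invariant in $p$.*

### 3.6 The large density regime

Let $p$ be small and write $E_p=E+p$. If only the wall $q_\pm$ is kept, (22) has a matrix solution $R_\pm e^{yE_p}$, where $R_\pm=1+O(q_\pm^h)$ is a power series in $q_\pm^h$. The single-wall row and column solutions then take the form

$$c_i^+e^{-(y+s_+)E_p}R_+^{-1},\qquad R_-e^{(y-s_-)E_p}c_i^-,$$

with vectors $c_i^\pm$ holomorphic in $p$.

*Uniformly for small imaginary $p$ and $\operatorname{Re}\theta\le-1$,*

$$Q_i(\theta)=T_i(\theta)+O\big(|\theta|^Ne^{\omega\operatorname{Re}\theta}\big),\qquad T_i(\theta)=c_i^+e^{-\theta E_p}c_i^- .\tag{32}$$

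To prove this, take $s_\pm=\xi_\pm\theta$ and let $y_\pm=\mp\xi_\pm\operatorname{Re}\theta$ be the points where $|q_\pm|=1$. Beyond $y_\pm$ the other wall is an integrable perturbation of size $O(e^{\omega\operatorname{Re}\theta})$. Dropping it changes the row or column solution at $y_\pm$ by that amount, and $R_\mp(y_\pm)-1$ is of the same size.

On $[y_-,y_+]$, the matrix $R=R_+R_-$ and its inverse are bounded, and

$$R'=[E_p,R]+\sigma_i(q_+^h+q_-^h)e_0R+\sigma_iq_-^h[R_+,e_0]R_- .$$

The last term is $O(|q_+q_-|^h)=O(e^{\omega\operatorname{Re}\theta})$. Thus $R$ transforms (22) into $\psi'=E_p\psi$, up to a perturbation of that size. For imaginary $p$ we have $\|e^{yE_p}\|\le C(1+|y|)^N$, and Gronwall's inequality gives (32).

For regular imaginary $p$, the function $T_i$ is a finite sum of oscillating exponentials $e^{-\theta\mu\cdot p}$. Such a sum vanishes identically if it decays as $\theta\to-\infty$. Hence the $T_i$ solve (24) exactly.

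The term $\mu=\lambda_i$ is given by (29). For the right wall we substitute $z=h(y+s_+)/\xi_++h\ln(\xi_+/h)$ and apply the constant gauge transformation $(h/\xi_+)^\rho$. This leads to (28) with $p$ replaced by $\xi_+p/h$. For the left wall we first reflect $y$ and transpose, which exchanges positive and negative roots. Up to a non-zero real constant, the term is therefore

$$e^{-(\theta+D)\lambda_i\cdot p}\prod_{\alpha>0}\left[\frac{\Gamma(1+\xi_+\alpha\cdot p/h)\,\Gamma(1+\xi_-\alpha\cdot p/h)}{\alpha\cdot p}\right]^{\lambda_i\cdot\alpha},\qquad e^D=\frac{\bar k\,\xi_+^{\xi_+}\xi_-^{\xi_-}}h .\tag{33}$$

We now fix the parameters by

$$p=iP,\qquad X=\ln(2M/r)=\ell+D+\gamma_E ,\tag{34}$$

with $P$ the solution of (11). Let $w_0$ be the longest element of the Weyl group. Uniqueness of $P$ gives $w_0P=-P$. By Weyl invariance $Q_i$ is then real for real $\theta$, and by (32) so is $T_i$.

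*The functions $T_i(\theta-X)$ are even in $\theta$.* This is the point at which (11) enters. Since $\sum_{\alpha>0}\alpha(\alpha\cdot P)=hP$, the coefficient of $e^{-i\theta\lambda_i\cdot P}$ in $T_i(\theta-X)$ has, modulo $\pi$, the phase

$$\lambda_i\cdot\Big(\ell P+\sum_{\alpha>0}\alpha\,\Xi(\alpha\cdot P)-\pi\rho\Big)=0 .$$

As $T_i$ is real and $P$ is strictly dominant, $T_i(\theta-X)$ and $T_i(-\theta-X)$ are two solutions of (24) of the form

$$c_i\,e^{-i\theta\lambda_i\cdot P}\Big(1+\sum_{\nu>0}c_{i,\nu}e^{i\nu\theta}\Big),$$

with finite sums and the same $c_i\ne0$. At relative frequency $\nu$, equation (24) expresses $(\cosh(\pi\nu/h)-\cosh(d\nu))\,c_{i,\nu}$ through coefficients of smaller frequency, because $\alpha_i\cdot P>0$. The prefactor is non-zero, since $|d|<\pi/h$. By induction the two solutions coincide.

*There is a constant $\Theta$ such that, for small $r$,*

$$|T_i(\theta-X)|\ge1\qquad\text{for }|\operatorname{Re}\theta|\le X-\Theta .\tag{35}$$

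Let $|{+}\rangle$ and $|{-}\rangle$ be the highest and lowest weight vectors of $V_i$, and let $N_i=2\rho\cdot\lambda_i$. From $e^{tE_p}=t^\rho e^{E+tp}t^{-\rho}$ we get, for large $t$ and bounded $tp$,

$$T_i(-t)=t^{N_i}\Big(c_i^+|{+}\rangle\,\langle{+}|e^{E+tp}|{-}\rangle\,\langle{-}|c_i^-+O(1/t)\Big).$$

By (29), the two outer factors do not vanish at $p=0$. For $0<\operatorname{Re}t\le X$ we have $tp=ix\rho+O(1/X)$ with $0\le x\le\pi$. A computation in the principal $sl_2$ shows that $\langle{+}|e^{E+ix\rho}|{-}\rangle$ is a non-zero multiple of $(\sin(x/2)/x)^{N_i}$, which stays away from zero on this interval. This proves (35) for $\operatorname{Re}\theta\ge0$, and evenness gives the other half.

We enlarge $\Theta$ so that the error in (32) is below $1/2$ for $\operatorname{Re}\theta\le-\Theta$. For $\operatorname{Re}\theta\ge-\Theta$, the functions $a_i(e^\theta)$ converge uniformly as $P\to0$ to their values at $p=0$. At $p=0$ the potential $u$ is real, so by section 3.3 they are bounded away from zero. Hence, *for small $r$, $Q_i(\theta-X)$ has no zeros in the half-strip $\operatorname{Re}\theta\ge\Theta-X$.* It is positive on the real axis there.

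### 3.7 The scaling function

For functions $f_i$ on the strip with $f_i(\bar\theta)=\overline{f_i(\theta)}$, define on the real axis

$$\begin{aligned}\mathcal L_i[f]&=f_i(\theta+i\pi/h)+f_i(\theta-i\pi/h)-\sum\nolimits_jI_{ij}f_j(\theta),\\ \mathcal E_i[f]&=\sum\nolimits_jI_{ij}f_j(\theta)-f_i(\theta+id)-f_i(\theta-id),\\ \mathcal D_i[f]&=\mathcal L_i[f]-\ln\big(1+e^{-\mathcal E_i[f]}\big).\end{aligned}$$

The defect $\mathcal D[f]$ vanishes if $e^f$ solves (24). By (32) and (35),

$$\Delta_i(\theta):=\ln\frac{Q_i(\theta-X)}{T_i(\theta-X)}=O\big(X^Ne^{\omega(\operatorname{Re}\theta-X)}\big),\qquad|\operatorname{Re}\theta|\le X-\Theta .$$

Let $\chi$ be a smooth step of fixed shape which falls from 1 to 0 on $[X-\Theta-1,X-\Theta]$. Define even functions by

$$f_i(\theta)=\ln Q_i(\theta-X)+\chi(\operatorname{Re}\theta)\,\Delta_i(-\theta)\qquad\text{for }\operatorname{Re}\theta\ge0 .\tag{36}$$

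Write $\tau=X^Ne^{-2\omega X}$. In the central region,

$$f=\ln T(\theta-X)+\Delta(\theta)+\Delta(-\theta),$$

which is holomorphic across $\operatorname{Re}\theta=0$ because $T(\theta-X)$ is even. The defect vanishes if either of the two $\Delta$'s is omitted, or both. It is thus a mixed second difference of $\ln(1+e^{-x})$, and

$$|\mathcal D_i[f](\theta)|\le\tfrac14\,|\mathcal E_i[\Delta](\theta)|\,|\mathcal E_i[\Delta](-\theta)|=O(\tau).$$

In the two cutoff regions, the term multiplied by $\chi$ is itself $O(\tau)$, and so are $\mathcal D[f]$ and $\bar\partial f$. Further out both vanish.

We restore holomorphy by setting

$$\hat f_i(\theta)=f_i(\theta)-\frac1\pi\iint\frac{e^{-(\theta-\zeta)^2}}{\theta-\zeta}\,\bar\partial f_i(\zeta)\,d^2\zeta .$$

The correction is even, real on the real axis and continuous on the closed strip. It is $O(\tau e^{-(|\operatorname{Re}\theta|-X)^2/2})$. Hence $\mathcal D[\hat f]$ is $O(\tau)$, with Gaussian decay for $|\theta|>X$.

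Consider the even holomorphic functions $\phi_i=\hat f_i+2C_0\kappa_ie^{-X}\cosh\theta$. By (27), at fixed $r$ and for $\operatorname{Re}\theta\to+\infty$,

$$\phi_i=\kappa_iJe^{-\theta}+O(e^{-2\theta}),\qquad J=\frac{\pi e^X}{12M}\Big(n-\frac{12\xi_+\xi_-}{h^2}P^2\Big)+C_0e^{-X}.\tag{37}$$

We may therefore take Fourier transforms, and (8) gives $\mathcal E[\phi]=-\varphi*\mathcal L[\phi]$. By (15), (26) and (34), we have $\mathcal L[\hat f]=\mathcal L[\phi]$ and $\mathcal E[\hat f]=\mathcal E[\phi]+rm\cosh\theta$.

The trial function $\hat\varepsilon=\mathcal E[\hat f]$ thus has the residual $R=-\varphi*\mathcal D[\hat f]$. By (25), it is bounded below for $|\theta|\ge X$, uniformly in $r$. The estimate (5) applies. After increasing $N$, it shows that the exact solution of the TBA-equations satisfies

$$\varepsilon_i=\mathcal E_i[f]+O(\tau),\qquad L_i=\big(\mathcal L_i[\phi]-\mathcal D_i[\hat f]\big)\big(1+O(\tau)\big)\tag{38}$$

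uniformly on the real line.

It remains to evaluate (2). The defect contributes $O(\tau)$, because $re^X=2M$. In the other term evenness allows us to replace $\cosh\theta$ by $e^\theta$. We move the two shifted contours in $\mathcal L[\phi]$ back to the real axis. The integrals along the axis cancel by (15), and only the vertical segments at $\operatorname{Re}\theta\to+\infty$ remain:

$$\sum_im_i\int e^\theta\mathcal L_i[\phi]\,d\theta=\frac{2\pi}h\sin\frac\pi h\;J\sum_im_i\kappa_i=2\pi J .$$

So $c(r)=6rJ/\pi+O(\tau)$. Inserting (37), (34) and (26) gives (12), and the theorem is proved. ∎

Since $P$ is analytic in $1/\ell$, the logarithmic corrections form a convergent series. With $\eta=n\pi^2B(2-B)(h+1)/12h$, it begins

$$c(r)=n-\frac{3\eta}{\ell^2}+\frac{8\pi^4\zeta(3)\,\xi_+\xi_-(\xi_+^3+\xi_-^3)}{h^5\,\ell^5}\sum_{\alpha>0}(\alpha\cdot\rho)^4+O(\ell^{-7}).\tag{39}$$

The first two terms are the approximation of [5, 6]. Its error is of order $\ell^{-5}$ for the value (9) of $\delta$, and of order $\ell^{-3}$ for any other constant. The semi-classical constant quoted in [6] equals $\delta+\ln2$, which corresponds to halving all the masses.

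### 3.8 Explicit examples

#### 3.8.1 The Sinh-Gordon model

Here $h=2$ and $m_1=2$. With $P=\beta\alpha_1$, the quantization condition is $\ell\beta+\Xi(2\beta)=\pi/2$, and

$$c(r)=1-\frac32B(2-B)\beta^2+\frac{3r^2}{\pi\sin(\pi B/2)}+O\big(r^{8/\max(B,2-B)}|\ln r|^N\big).$$

The function $T(\theta-X)$ is a multiple of $\cos\beta\theta$, whose normalization is fixed by (24). For $|\theta|\le X-\Theta$, (38) gives

$$e^{-\varepsilon(\theta)}=\frac{\cos2\beta\theta+\cosh\pi\beta(1-B)}{\cosh\pi\beta-\cosh\pi\beta(1-B)}\Big(1+O\big(X^Ne^{\omega(|\theta|-X)}\big)\Big).$$

The improved large density approximation of [6] is obtained by replacing the denominator with its leading Taylor term $4\eta\beta^2$, and $\beta$ with $\pi/2\ell$.

#### 3.8.2 The $A_3^{(1)}$-ATFT

Here $h=4$, and the remainder in (12) is $o(r^8)$ for every coupling. Formula (39) becomes

$$c(r)=3-\frac{15\pi^2\xi_+\xi_-}{4\ell^2}+\frac{29\pi^4\zeta(3)\,\xi_+\xi_-(\xi_+^3+\xi_-^3)}{32\,\ell^5}+O(\ell^{-7}).$$

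The frequencies $\beta_i=\alpha_i\cdot P/2$ play the role of the constants which were found in [6] to be independent of the species. From (11) we obtain $\beta_1=\beta_3$ and

$$\beta_2-\beta_1=\frac{\pi^3\zeta(3)(\xi_+^3+\xi_-^3)}{32\,\ell^4}+O(\ell^{-6}).$$

They agree through order $\ell^{-3}$ and differ at the next order.

## 4 Conclusions

For simply laced ATFT, the quantization condition is a consequence of the TBA-equations. It expresses that the large density tails of the two edges fit together into one even function. The Gamma functions of the reflection amplitudes arise as the connection coefficients (29), and the constant $\delta$ is fixed without a mass-coupling relation.

After the bulk term, the expansion (12) contains no power of $r$ below $r^{2\omega}$, where $2\omega>2h$. For these algebras this gives a reason for the wide range in which the condition works, although we have not estimated the constant in the remainder. For $b^2=B/(2-B)\le1$, the exponent is $2h(1+b^2)$. This is the order at which the product of all exponentials in the Toda potential first contributes in perturbation theory. We therefore expect the exponent to be optimal, but we have not proved this.

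For non-simply laced algebras we have established existence, uniqueness and the estimate (5), while the quantization condition of [9] remains a conjecture. A natural replacement for (22) has one untwisted and one twisted wall. Its leading term is no longer a multiple of a fixed normal matrix, so the argument of section 3.3 would have to be replaced.
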